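\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Span}{\mathrm{Span}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newcommand{\Spin}{\Pi_{\mathfrak{S}_N}}

\title{A short proof that a lamination exact relation\\
need not be stable under homogenization}
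\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grabovsky showed that the positive quaternionic Hermitian $2\times2$ matrices
of determinant one form a rotationally invariant family of 2D materials that is
preserved by lamination, but not by homogenization. We give a direct proof
that rests on two commutation identities and four averages of trigonometric
polynomials. It yields more than the original statement: composites of these
materials can have arbitrarily small effective tensors, and the quasiconvex
envelope of Grabovsky's rank-one convex integrand is identically zero. We also
give a short self-contained proof of the algebraic theorem that led him to the
example, which lists the Jordan algebras of real symmetric matrices up to
orthogonal conjugation and tells which of them satisfy the 4-chain relation.
\end{abstract}

\section{Introduction}
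Some equations pass from the constituents of a composite to its effective
tensor whatever the microstructure may be. The Keller--Dykhne equation
$\det\sigma=1$ for 2D conductors is a classical instance, and many others are
collected in \cite{mlt}. The theory of these exact relations \cite{gms00}
finds them by testing on laminates, so one wants to know whether that test is
sufficient. For general sets of materials it is not. Milton
\cite[Chapter~31]{mlt} showed this by adapting \v{S}ver\'ak's example
\cite{sver92}; see \cite{bog26} for a recent two-phase example. Grabovsky
\cite{grab12} proved that the test is insufficient even for rotationally
invariant relations. His example is the quaternionic version $\MM$ of the
Keller--Dykhne relation. He found it through a structure theorem for Jordan
subalgebras of $\Sym(\R^n)$. In this paper we reprove both results.

The proof in \cite[Section~8]{grab12} attaches a Jordan multialgebra to $\MM$,
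checks that it violates the 3-chain relation, and appeals to the theorem of
\cite{grab03} that this relation is necessary for stability under
homogenization. In \cite{grab18} the example was turned into a rank-one convex
function $W$ that is not quasiconvex. The shortest argument we know is due to
Agazzi, Bruno, Guerra and Pasqualotto \cite[Lemma~2.1]{abgp26}. They expand
$W^2$ on a copy of \v{S}ver\'ak's three-dimensional space, average the
resulting quartic over his three waves, and apply Jensen's inequality. This
gives a periodic gradient with mean $I$ on which $W$ averages at most
$\sqrt3/2$, whereas $W(I)=1$. To obtain a composite, one then writes $W$ as an
infimum of quadratic energies over $\MM$ and selects a nearly optimal material
at each point.

Our proof needs neither the multialgebra nor $W$. The materials in $\MM$ are
those with energy
\[
t^{-1}|u_x-qu_y|^2+t|u_y|^2,\qquad t>0,\quad q\in\HH,
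\]
where $u$ is a quaternion-valued potential. Lamination in the $x$ direction
averages $t$ and $q$. On the other hand, we write down a periodic $q(x,y)$ for
which the equation $u_x=qu_y$ has solutions with every mean gradient. They
annihilate the first term, so the effective tensor tends to zero with $t$. The
solutions are given by $du=\phi\,d\psi$ and $du=\phi\,d\psi\,\phi$, where
$d\phi\wedge d\psi=d\psi\wedge d\phi=0$. We borrow this device from the
quaternionic theory of isothermic surfaces, where $(\phi,\psi)$ is called a
Christoffel pair and the two closed forms are entries of the retraction form
\cite{hj97,kpp98,clo21}. Periods of such forms are studied in \cite{bhs21}. We
have not seen them used for composites. The complete argument is
Section~\ref{sec:cex}, which depends only on the definitions in
Section~\ref{sub:er}.

The structure theorem \cite[Theorem~7.1]{grab12} was originally derived from
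the classification of Jordan, von Neumann and Wigner \cite{jvnw34}, a reduction
to irreducible representations, and Eckmann's theorem \cite{eckm42}. Jordan
algebras of real symmetric matrices had also been classified by Jacobson
\cite{jaco87} and Jensen \cite{jens88}, and completeness is known in operator
algebras as reversibility \cite{hos84}. The ingredients of our proof in
Sections~\ref{sec:blocks}--\ref{sec:struct} are classical: the Peirce
decomposition and coordinatization \cite{jvnw34,jaco68}, Eckmann's use of
characters, and the periodicity of Clifford algebras. The saving comes from
applying them directly to the given matrices. Both the classification and the
4-chain relation are then read off from a single space of blocks, with no need
for abstract Jordan algebras, their irreducible representations or their
automorphisms. Beyond linear algebra we use only the fact that a real
representation of a finite group is determined by its character.

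\section{Exact relations and Jordan algebras}
\subsection{Multi-field composites in the plane}
\label{sub:er}
A material responding to $n$ coupled fields is a symmetric positive definite
operator $L$ on $\CT=\R^n\oplus\R^n$. It maps a field $E=(E_1,E_2)$ to a flux
$J=(J_1,J_2)$. We call $E$ curl-free if $\partial_xE_2=\partial_yE_1$, and $J$
divergence-free if $\partial_xJ_1+\partial_yJ_2=0$. A periodic composite is a
measurable periodic function $L(x,y)$ with values in a compact set of
materials. Write $\av{\cdot}$ for the mean over a period cell. The effective
tensor $L^*$ is defined by $\av{J}=L^*\av{E}$ for all periodic curl-free $E$
such that $J=LE$ is divergence-free. Equivalently \cite{mlt},
\begin{equation}
\label{var}
e\cdot L^*e=\min\{\av{E\cdot LE}:\ E\text{ periodic and curl-free},\
\av{E}=e\}.
\end{equation}
The composite is a laminate if $L$ varies in one direction only.

\begin{definition}
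A submanifold of positive codimension in the set of materials is an
\textbf{exact relation} if it contains the effective tensors of all composites
made of its members. It is a \textbf{lamination exact relation} if it contains
those of all laminates made of its members.
\end{definition}

\subsection{Complete Jordan algebras}
A Jordan subalgebra of $\Sym(\R^n)$ is a subspace $\Pi$ closed under
$A*B=\frac12(AB+BA)$. It is \textbf{non-singular} if its elements have no
common null vector, and \textbf{simple} if it is non-zero and its only ideals
are $\{0\}$ and $\Pi$.

\begin{definition}
The algebra $\Pi$ is \textbf{complete} if it contains every symmetric matrix
of the associative algebra that it generates. It satisfies the
\textbf{4-chain relation} if $A_1A_2A_3A_4+A_4A_3A_2A_1\in\Pi$ for all
$A_1,\ldots,A_4\in\Pi$.
\end{definition}

We write $\simeq$ for orthogonal conjugacy, $A\oplus B$ for a block-diagonal
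matrix, and $I_s\otimes A$ for the direct sum of $s$ copies of $A$. We regard
$\KK=\R,\CC,\HH$ as algebras of real matrices of sizes $1,2,4$, acting on
themselves by left multiplication.

\section{The block structure of Jordan subalgebras of $\Sym(\R^n)$}
\label{sec:blocks}
\subsection{Blocks}
A Jordan subalgebra $\Pi$ contains the positive powers of its elements, and
hence their spectral projections for non-zero eigenvalues. It is also closed
under the triple product
\begin{equation}
\label{triple}
ABC+CBA=2\bigl(A*(B*C)+C*(B*A)-B*(A*C)\bigr).
\end{equation}
Choose non-zero projections $P_1,\ldots,P_r\in\Pi$ with mutually orthogonal
ranges $V_1,\ldots,V_r$, with $r$ as large as possible. Let
$\CU_{\alpha\beta}=P_\alpha\Pi P_\beta$, viewed as a space of maps
$V_\beta\to V_\alpha$. Note that $\CU_{\alpha\beta}^T=\CU_{\beta\alpha}$.

\begin{lemma}~
\label{lem:blocks}
\begin{itemize}
\item[(a)] $\Pi$ consists of all symmetric matrices
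$\sum_{\alpha,\beta=1}^rA_{\alpha\beta}$ with
$A_{\alpha\beta}\in\CU_{\alpha\beta}$.
\item[(b)] $\CU_{\alpha\alpha}=\R P_\alpha$.
\item[(c)] Every non-zero $X\in\CU_{\alpha\beta}$ is a multiple of an isometry
of $V_\beta$ onto $V_\alpha$.
\item[(d)] $\CU_{\alpha\beta}\,\CU_{\beta\gamma}\subset\CU_{\alpha\gamma}$
when $\alpha,\beta,\gamma$ are distinct.
\end{itemize}
\end{lemma}
\begin{proof}
Let $A\in\Pi$ and $P_0=I-\sum_{\alpha=1}^rP_\alpha$. Expanding $P_0A^2P_0$ and
using (\ref{triple}), we see that it lies in $\Pi$. It must vanish, or one of
its spectral projections could be added to the family. Thus $AP_0=0$. By
(\ref{triple}) again, $\widehat X=X+X^T\in\Pi$ for every
$X\in\CU_{\alpha\beta}$. This proves (a). If $P_\alpha AP_\alpha$ had two
distinct eigenvalues on $V_\alpha$, the spectral projection $P$ of a non-zero
one would let us replace $P_\alpha$ by $P$ and $P_\alpha-P$. This proves (b).
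For $\alpha\ne\beta$ the matrices $XX^T$ and $X^TX$ are diagonal blocks of
$\widehat X^2$, so (c) follows from (b). Finally, if
$Y\in\CU_{\beta\gamma}$ and the three indices are distinct, then $XY$ is the
$\alpha\gamma$-block of $2\widehat X*\widehat Y$.
\end{proof}

\subsection{Splitting into simple algebras}
\begin{lemma}
\label{lem:split}
$\Pi\simeq\Pi_1\oplus\cdots\oplus\Pi_m\oplus0$, where the summands vary
independently and $\Pi_1,\ldots,\Pi_m$ are simple and non-singular. If $\Pi$
itself is simple and non-singular, then $\sum P_\alpha=I$ and all
$\CU_{\alpha\beta}$ are non-zero.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:blocks}(b)--(d), the condition $\CU_{\alpha\beta}\ne\{0\}$
is an equivalence relation on the indices. By part (a), $\Pi$ is a
block-diagonal sum of ideals, one for each class, together with a zero block.
This gives the second assertion. Each of these ideals contains the identity of
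its block, so it is non-singular.

To see that it is simple, we may assume that there is only one class. Let
$B\ne0$ belong to an ideal $\CI$. By (\ref{triple}), $A\CI A\subset\CI$ for
all $A\in\Pi$. Some $P_\alpha B^2P_\alpha$ is non-zero, so $P_\alpha\in\CI$.
For $\beta\neq\alpha$ an isometry $X\in\CU_{\alpha\beta}$ gives
$P_\beta=\widehat XP_\alpha\widehat X\in\CI$. Hence $\CI$ contains the unit of
$\Pi$.
\end{proof}

For a space $\CU$ of $d\times d$ matrices, let $H_r(\CU)$ be the set of
symmetric $r\times r$ block matrices with diagonal blocks in $\R I_d$ and all
other blocks in $\CU$. Thus $H_r(\KK)$ is the space of Hermitian matrices over
$\KK$.

\begin{lemma}
\label{lem:coord}
If $\Pi$ is simple and non-singular, then $\Pi\simeq H_r(\CU)$, where
$\CU=\Span\{I_d,Y_1,\ldots,Y_{p-1}\}$ and
\begin{equation}
\label{RH}
Y_\mu^T=-Y_\mu,\qquad Y_\mu Y_\nu+Y_\nu Y_\mu=-2\delta_{\mu\nu}I_d.
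\end{equation}
If $r\ne2$, then $\CU$ is closed under multiplication.
\end{lemma}
\begin{proof}
For $r=1$ take $\CU=\R I$. Otherwise identify each $V_\alpha$, $\alpha>1$,
with $V_1=\R^d$ through an isometry in $\CU_{1\alpha}$, and put
$\CU=\CU_{12}$. By Lemma~\ref{lem:blocks}(d), every $\CU_{\alpha\beta}$ now
contains $I$. The same inclusion, with one factor equal to $I$, shows that the
off-diagonal spaces in any one row coincide, as do those in any one column.
When $r\ge3$ they are therefore all equal to $\CU$, and $\CU\CU\subset\CU$.
Polarizing Lemma~\ref{lem:blocks}(c) gives
\[
XY^T+YX^T=2(X,Y)I,\qquad (X,Y)=d^{-1}\tr(XY^T),\qquad X,Y\in\CU.
\]
Hence any orthonormal basis $I,Y_1,\ldots,Y_{p-1}$ of $\CU$ satisfies
(\ref{RH}).
\end{proof}

\section{The characterization of the space $\CU$}
\label{sec:U}
We call a family of matrices satisfying (\ref{RH}) a \textbf{$(p,d)$-system},
and keep the notation $\CU$ for its span together with $I_d$.

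\subsection{The case where $\CU$ is an algebra}
\begin{lemma}
\label{lem:div}
If $\CU$ is closed under multiplication, then $\CU\simeq I_s\otimes\KK$ with
$\KK=\R$, $\CC$ or $\HH$.
\end{lemma}
\begin{proof}
This is the argument of Frobenius. If $p\ge3$, then $Y_1Y_2$ is a unit vector
of $\CU$ orthogonal to $I,Y_1,Y_2$, so we may choose the basis with
$Y_3=Y_1Y_2$. A further matrix $Y_4$ would both commute and anticommute with
$Y_3$. Thus $p\in\{1,2,4\}$, and the basis multiplies like the standard basis
of $\KK$. For a unit vector $v\in\R^d$, the map $X\mapsto Xv$ is an isometry
of $\KK$ onto an invariant subspace, on which $\CU$ acts by left
multiplication. The orthogonal complement is also invariant, and we repeat the
construction there.
\end{proof}

\subsection{The general case}
A product of $\ell$ distinct matrices $Y_\mu$ is orthogonal, and transposition
multiplies it by $(-1)^{\ell(\ell+1)/2}$. In particular,
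$\omega=Y_1\cdots Y_{p-1}$ is skew if $p\equiv2\pmod4$. If $4\mid p$, it is a
symmetric involution commuting with every $Y_\mu$.

\begin{lemma}
\label{lem:char}
Two $(p,d)$-systems are orthogonally conjugate if $4\nmid p$, or if they have
the same value of $\tr\omega$.
\end{lemma}
\begin{proof}
A product of $\ell\ge1$ distinct $Y_\mu$ anticommutes with each of its factors
when $\ell$ is even, and with each absent $Y_\mu$ when $\ell$ is odd. So it is
traceless, unless it is the full product $\omega$ and $p$ is even. For
$p\equiv2\pmod 4$ that product is skew, hence traceless too. Now the matrices
$Y_\mu\oplus Y'_\mu$ formed from the two systems generate a finite group, and
we have shown that the two diagonal blocks are representations with the same
character. They therefore have an invertible real intertwiner. As both
representations are orthogonal, the orthogonal factor in its polar
decomposition is again an intertwiner.
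\end{proof}

Let $d(1),\ldots,d(8)$ be $1,2,4,4,8,8,8,8$, and let $d(p+8)=16d(p)$. The
Hurwitz--Radon theorem states that
\begin{equation}
\label{HR}
\text{a $(p,d)$-system exists if and only if $d(p)$ divides $d$.}
\end{equation}
Appendix~\ref{app:HR} contains a proof, with explicit matrices. Fix any
$(p,d(p))$-system $Z_1,\ldots,Z_{p-1}$ and set
$\CU_p=\Span\{I,Z_1,\ldots,Z_{p-1}\}$. Since the choice is free, the models in
\cite[Section~6]{grab12} serve equally well.

\begin{corollary}
\label{cor:U}
There are integers $s_1,s_2\ge0$, with $s_2=0$ unless $4\mid p$, such that
\[
\CU\simeq\{(I_{s_1}\otimes X)\oplus(I_{s_2}\otimes X^T):X\in\CU_p\}.
\]
\end{corollary}
\begin{proof}
We use Lemma~\ref{lem:char} to compare $Y_\mu$ with
$(I_{s_1}\otimes Z_\mu)\oplus(I_{s_2}\otimes Z_\mu^T)$. If $4\nmid p$, take
$s_1=d/d(p)$ and $s_2=0$. If $4\mid p$, the two eigenspaces of $\omega$ are
invariant, so their dimensions are multiples of $d(p)$. For the same reason
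$Z_1\cdots Z_{p-1}=\pm I$, and the system $Z_\mu^T=-Z_\mu$ has the opposite
sign. Thus $s_1$ and $s_2$ can be chosen to match both $d$ and $\tr\omega$.
\end{proof}

\section{Classification and the 4-chain relation}
\label{sec:struct}
Following \cite{grab12}, write $\Spin=H_2(\CU_{N-2})$, and let
$T:\Spin\to\Spin$ exchange the two off-diagonal blocks. We can now assemble
Theorem~7.1 of that paper and the completeness criterion stated after it.

\begin{theorem}[Grabovsky]
\label{th:struct}
Let $\Pi$ be a Jordan subalgebra of $\Sym(\R^n)$.
\begin{enumerate}
\item[(i)] $\Pi\simeq\Pi_1\oplus\cdots\oplus\Pi_m\oplus0$ with simple
non-singular algebras $\Pi_1,\ldots,\Pi_m$.
\item[(ii)] If $\Pi$ is simple and non-singular, it is orthogonally conjugate
to one of the following:
\begin{itemize}
\item[(a)] $I_s\otimes\Sym(\R^r)$, where $r\ge1$ and $n=sr$;
\item[(b)] $I_s\otimes H_r(\CC)$, where $r\ge2$ and $n=2sr$;
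\item[(c)] $I_s\otimes H_r(\HH)$, where $r\ge2$ and $n=4sr$;
\item[(d)] $I_s\otimes\Spin$, where $N=5$ or $N\ge7$, and $n=2s\,d(N-2)$;
\item[(e)] $\{(I_{s_1}\otimes A)\oplus(I_{s_2}\otimes TA):A\in\Spin\}$, where
$s_1,s_2>0$, $N\in\{6,10,14,\ldots\}$ and $n=2(s_1+s_2)\,d(N-2)$.
\end{itemize}
\item[(iii)] $\Pi$ is complete if and only if it satisfies the 4-chain
relation, and if and only if all its simple summands are of types (a), (b),
(c).
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Lemma~\ref{lem:split}. In part (ii) we have $\Pi\simeq H_r(\CU)$
by Lemma~\ref{lem:coord}. A block-diagonal form of $\CU$ becomes one of
$H_r(\CU)$ after a permutation of the basis. If $\CU$ is an algebra,
Lemma~\ref{lem:div} gives (a), (b) or (c). Otherwise $r=2$, and we apply
Corollary~\ref{cor:U} with $N=p+2$. If $s_1s_2>0$ we obtain (e). If
$s_1s_2=0$, then $\CU\simeq I_s\otimes\CU_p$ and we obtain (d). Here
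$p\notin\{1,2,4\}$, because the corollary applied to $\R,\CC,\HH$ shows that
$\CU_1,\CU_2,\CU_4$ are algebras.

For (iii), a sum of algebras of types (a)--(c) is the set of symmetric
elements of a sum of associative algebras $I_s\otimes\KK^{r\times r}$, so it
is complete. Completeness implies the 4-chain relation, and this relation
passes to the summands. In $H_2(\CU)$ it forces $\CU$ to be an algebra, since
\[
\mat{I}{0}{0}{0}\mat{0}{X}{X^T}{0}\mat{0}{I}{I}{0}\mat{0}{Y}{Y^T}{0}
=\mat{0}{XY}{0}{0}.
\]
This excludes (d), where $\dim\CU\notin\{1,2,4\}$. It also excludes (e), where
$\omega$ is symmetric but not scalar, and so lies outside $\CU$.
\end{proof}

\section{A lamination exact relation destroyed by homogenization}
\label{sec:cex}
Take $n=4$ in Section~\ref{sub:er} and identify $\R^4$ with $\HH$, so that
$\CT=\HH^2$ and $E\cdot J=\mathrm{Re}(\bar E_1J_1+\bar E_2J_2)$. Grabovsky's
relation is
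\[
\MM=\left\{L=\mat{\lambda}{h}{\bar h}{\mu}:\ \lambda,\mu>0,\ h\in\HH,\
\lambda\mu-|h|^2=1\right\},
\]
where the entries act by left multiplication. It is a 5-dimensional manifold
with coordinates $t=1/\lambda>0$ and $q=-h/\lambda\in\HH$. For $L=L(t,q)$ the
equation $J=LE$ reads
\begin{equation}
\label{law}
E_1=tJ_1+qE_2,\qquad J_2=-\bar qJ_1+tE_2,
\end{equation}
and the energy is
\begin{equation}
\label{energy}
E\cdot LE=t^{-1}|E_1-qE_2|^2+t|E_2|^2.
\end{equation}

\begin{lemma}
\label{lem:lam}
$\MM$ is an $SO(2)$-invariant lamination exact relation.
\end{lemma}
\begin{proof}
Write
$L=S+(\mathrm{Im}\,h)\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$
with $S$ real and symmetric. A rotation $L\mapsto RLR^T$ preserves $\det S$
and the second term. Hence it preserves
$\lambda\mu-|h|^2=\det S-|\mathrm{Im}\,h|^2$. It is therefore enough to treat
laminates in which $t$ and $q$ depend on $x$ alone, and we do so in the usual
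way \cite[Chapter~9]{mlt}. For any constants $J_1$ and $E_2$, equations
(\ref{law}) define a curl-free $E$ and a divergence-free $J$. Averaging them
gives $L^*=L(\av{t},\av{q})\in\MM$.
\end{proof}

\begin{lemma}
\label{lem:key}
There is a smooth periodic function $q:\R^2\to\HH$ such that every $e\in\HH^2$
is the mean of a smooth periodic curl-free field $E$ with $E_1=qE_2$.
\end{lemma}
\begin{proof}
Let
\[
a=e^{ix}+e^{2ix},\qquad b=e^{iy}j,\qquad\phi=a+b,\qquad\psi=\bar a+b.
\]
Since $jz=\bar zj$ for $z\in\CC$, we have $a'b'=b'\bar a'$ and
$\bar a'b'=b'a'$. That is,
\[
\phi_x\psi_y=\phi_y\psi_x,\qquad\psi_x\phi_y=\psi_y\phi_x.
\]
The first identity says that $F=(\phi\psi_x,\phi\psi_y)$ is curl-free. The
second then says that $F\phi$ is curl-free. As $|\phi|\ge1$ and $|\psi_y|=1$,
the function $q=F_1F_2^{-1}$ is smooth. All the fields
\[
E=Fc_1+F\phi\,c_2,\qquad c_1,c_2\in\HH,
\]
are thus periodic and curl-free, and satisfy $E_1=qE_2$.

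To find their means, expand $F$ and $F\phi$ into products of at most three of
the functions $a,\bar a',b,b'$, each of which has mean zero. If a product
involves both variables, then one variable occurs in only one factor, and the
product has mean zero. Using $bb'=i$, we are left with
\[
\av{F}=(\av{a\bar a'},\av{bb'})=(-3i,\,i),\qquad
\av{F\phi}=(\av{a^2\bar a'},\av{bb'b})=(-2i,\,0).
\]
Hence $\av{E}=(-3ic_1-2ic_2,\,ic_1)$, which takes every value in $\HH^2$.
\end{proof}

\begin{theorem}
\label{th:main}
The $SO(2)$-invariant lamination exact relation $\MM$ is not an exact
relation. Moreover, there are periodic composites of materials in $\MM$ whose
effective tensors tend to zero.
\end{theorem}
\begin{proof}
Let $L_t^*$ be the effective tensor of $L(t,q(x,y))$, where $t>0$ is constant
and $q$ is given by Lemma~\ref{lem:key}. For $e\in\HH^2$, insert the field $E$
of that lemma into (\ref{var}). It does not depend on $t$, so (\ref{energy})
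gives
\[
0\le e\cdot L_t^*e\le t\av{|E_2|^2}\longrightarrow0\qquad\text{as }t\to0.
\]
Thus $L_t^*\to0$. Every element of $\MM$ has $\lambda\mu\ge1$, so
$L_t^*\notin\MM$ for small $t$.
\end{proof}

\begin{remark}
Finitely many phases suffice. Replace $q$ by a periodic step function that
differs from it by at most $t$. The same field then gives
$e\cdot L_t^*e\le2t\av{|E_2|^2}$.
\end{remark}

\begin{remark}
The rank-one convex integrand of \cite{grab18,abgp26} is defined for
$U:\R^2\to\HH^2$ by
\[
W(\nabla U)=\sqrt{|\xi|^2|\eta|^2-|\xi_1\bar\eta_1+\xi_2\bar\eta_2|^2},
\qquad\xi=U_x,\quad\eta=U_y.
\]
It vanishes when $\xi=q\eta$. Applying Lemma~\ref{lem:key} to each component
of $U$, we obtain a periodic gradient with any prescribed mean on which $W$
vanishes everywhere. The quasiconvex envelope of $W$ is therefore identically
zero.
\end{remark}

\appendix
\section{The Hurwitz--Radon theorem}
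\label{app:HR}
We prove (\ref{HR}) by the standard periodicity argument. It is used only for
Theorem~\ref{th:struct}.

\emph{Existence.} By taking direct sums, it suffices to treat $d=d(p)$. For
$p\le4$ use imaginary units of $\R$, $\CC$ or $\HH$. For $5\le p\le8$ use
$p-1$ of the following seven operators $Z_\mu$ on $\HH^2$:
\[
(v,w)\mapsto(gv,-gw),\quad g=i,j,k;\qquad
(v,w)\mapsto(wh,-v\bar h),\quad h=1,i,j,k.
\]
The seven matrices $Z_\mu\oplus(-Z_\mu)$, together with $(v,w)\mapsto(w,-v)$
on $\R^8\oplus\R^8$, form a $(9,16)$-system $\Gamma_1,\ldots,\Gamma_8$. Their
product $B$ is a symmetric involution that anticommutes with each of them.
Consequently the matrices
\begin{equation}
\label{period}
\Gamma_1\otimes I,\ \ldots,\ \Gamma_8\otimes I,\qquad
B\otimes Y'_1,\ \ldots,\ B\otimes Y'_{p-9}
\end{equation}
form a $(p,d)$-system exactly when the $Y'_\nu$ form a $(p-8,d/16)$-system.
Existence follows by induction.

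\emph{Divisibility.} If $p\ge2$, then $Y_1$ makes $\R^d$ a complex vector
space, so $2\mid d$. If $p\ge3$, then $Y_1,Y_2$ make it a quaternionic one, so
$4\mid d$. If $p\ge5$, the two eigenspaces of $Y_1Y_2Y_3$ are invariant under
$Y_1,Y_2$ and are exchanged by $Y_4$, so $8\mid d$. If $p\ge9$, the two
eigenspaces of $Y_1\cdots Y_7$ are invariant under $Y_1,\ldots,Y_7$ and are
exchanged by $Y_8$, so $16\mid d$.

In the last case Lemma~\ref{lem:char} lets us assume that
$Y_\mu=\Gamma_\mu\otimes I$ for $\mu\le8$. The trace computation in that lemma
shows that the 256 ordered products of distinct $\Gamma_\mu$ are mutually
orthogonal, so they span all $16\times16$ matrices. Each
$(B\otimes I)Y_{8+\nu}$ commutes with every $\Gamma_\mu\otimes I$, and hence
has the form $I_{16}\otimes Y'_\nu$. The system is therefore of the form
(\ref{period}), and by induction $d(p-8)$ divides $d/16$.\qed

\end{document}
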